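\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Sharp uniqueness classes for the Boussinesq system\\ with velocity bounded in $L^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniqueness and regularity for mild solutions of the Boussinesq system in $\R^3$ with velocity in
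$L^\infty(0,T;L^3)$ and temperature in $L^p(0,T;L^{3/2})$, $p>1$, or in $L^\infty(0,T;L^1)$.
No smallness or time continuity is assumed. Both time exponents are optimal: there is a nonzero solution
with zero data in $\C([0,T],L^3)\times L^1(0,T;L^{3/2})$ whose temperature is in $L^p(0,T;L^1)$ for all $p<\infty$.
\end{abstract}

\section{Introduction}

The velocity $u$, the pressure $\pi$ and the temperature $\theta$ of a viscous fluid driven by buoyancy obey,
in the Boussinesq approximation,
\begin{equation}\tag{B}\label{B}
\begin{aligned}
\partial_tu-\Delta u+\dv(u\otimes u)+\nabla\pi&=\theta e_3,\qquad \dv u=0,\\
\partial_t\theta-\Delta\theta+\dv(u\theta)&=0
\end{aligned}
\qquad\text{in }(0,T)\times\R^3 .
\end{equation}
If $(u,\theta)$ is a solution, then so is
$\bigl(\rho u(\rho^2t,\rho x),\rho^3\theta(\rho^2t,\rho x)\bigr)$ for every $\rho>0$.
Thus $L^3\times L^1$ is a critical space for the data $(u_0,\theta_0)$, and Kato's method \cite{Kat}
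produces a local solution from such data. We ask in which classes it is the only one.

For the Navier--Stokes equations, uniqueness in $\C([0,T],L^3)$ is due to Furioli, Lemari\'e-Rieusset and
Terraneo \cite{FLT}; see also \cite{Mey,Mon,LM}. For \eqref{B}, Brandolese and He \cite{BH} obtained
uniqueness in $\C([0,T],L^3\times L^1)$ under an extra condition on the $L^{q,\infty}$ norm of the
temperature, $q>3/2$. Brandolese and Monniaux \cite{BM} obtained it when $\theta\in L^2(0,T;L^{3/2})$ and $u$
is a sufficiently small $L^\infty(0,T;L^3)$ perturbation of an element of $\C([0,T],L^3)$.
Later results in Sobolev spaces and in bounded domains are in \cite{FJ,Gau}.
Two problems are left open in \cite{BM}. One is uniqueness in the natural space $\C([0,T],L^3\times L^1)$,
where the product $u\theta$ need not even make sense. The other is uniqueness and regularity in
$L^\infty(0,T;L^3)\times L^2(0,T;L^{3/2})$, which would extend the theorem of Escauriaza, Seregin and
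\v Sver\'ak \cite{ESS}.

We solve the second problem, and we solve the first one for solutions whose flux $u\theta$ is integrable.
It turns out that the scaling does not determine the correct class: the critical space
$L^2(0,T;L^{3/2})$ can be enlarged to $L^p(0,T;L^{3/2})$ for any $p>1$, and uniqueness fails at $p=1$.
Non-uniqueness for \eqref{B} was known with supercritical velocities, see for instance \cite{CY}.
In our example the velocity is small and continuous in $L^3$.

Here is an outline of the proof of uniqueness. A Baire-type selection gives a portion of the set of singular
times on which $u$ is almost constant in $L^3$. When $\theta\in L^p(0,T;L^{3/2})$, we use the momentum equation
to bound the temperature. We show that at the times when $u$ is not almost constant, a norm of $\theta$
is much smaller than its own maximal function, and we absorb these times with the Hardy--Littlewood theorem.
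When $\theta\in L^\infty(0,T;L^1)$, we use an energy estimate for the temperature in $H^{-2}$.
It closes because $\nabla(1-\Delta)^{-2}$ maps $L^1$ into $L^\infty$.
For solutions that are smooth before a given time, $L^3$ blow-up criteria for \eqref{B} are known, even in
quantitative form \cite{BP}. The difficulty here is that we do not know any interval of smoothness in advance.

The counterexample uses the fact that a vertical temperature dipole creates a flow which increases its moment.
So a heat flux can be produced by a slightly weaker one acting at a much smaller scale.
We iterate this in the way a defect is removed in convex integration \cite{MS}.
Feeding large scales by small ones is also the mechanism of \cite{CP}.

\section{Statement of the main results}

We write $\|\cdot\|_a$ and $\|\cdot\|_{a,\infty}$ for the norms of $L^a(\R^3)$ and $L^{a,\infty}(\R^3)$, and
$L^p_tL^a_x$ for $L^p(0,T;L^a(\R^3))$. With $\P$ the Leray projector and
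$\dv(u\otimes v)=\sum_j\partial_j(u_jv)$, let
\[
B(u,v)=-\int_0^te^{(t-s)\Delta}\P\dv(u\otimes v)\dd s,\qquad
DF=-\int_0^te^{(t-s)\Delta}\dv F\dd s,
\]
\[
L\theta=\int_0^te^{(t-s)\Delta}\P(\theta e_3)\dd s .
\]
A \emph{mild solution} on $[0,T]$ with data $u_0,\theta_0\in\mathscr S'$, $\dv u_0=0$, is a pair such that
\[
u\in L^\infty(0,T;L^3),\qquad \theta,\ u\theta\in L^1(0,T;L^1+L^2),
\]
and
\begin{equation}\label{mild}
u=e^{t\Delta}u_0+B(u,u)+L\theta,\qquad \theta=e^{t\Delta}\theta_0+D(u\theta).
\end{equation}
The right-hand sides are continuous in time with values in $\mathscr S'$, and we always work with these
representatives. Then \eqref{mild} can be restarted at any time, and $u$ is weakly continuous in $L^3$.

We call the solution \emph{regular} on an interval $I$ if $\|u(t)\|_\infty+\|\theta(t)\|_2$ is bounded on the
compact subsets of $I$. By parabolic bootstrap it is then smooth in the interior of $I$.
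We call it \emph{strong} if it is regular on $(0,T]$ and
\begin{equation}\label{strong}
t^{1/8}\|u(t)\|_4+t^{3/4}\|\theta(t)\|_2\longrightarrow0\qquad\text{as }t\to0 .
\end{equation}

\begin{theorem}\label{th:uni}
Let $(u,\theta)$ be a mild solution on $[0,T]$ such that
\[
\text{\rm(i)}\quad\theta\in L^p(0,T;L^{3/2})\ \text{ for some }p>1,\qquad\text{or}\qquad
\text{\rm(ii)}\quad\theta\in L^\infty(0,T;L^1).
\]
Then it is regular on $(0,T]$. Suppose in addition that {\rm(i)} holds with $p\ge2$, or that
\begin{equation}\label{data}
\lim_{t\to0}t^{1/2}\|e^{t\Delta}\theta_0\|_{3/2}=0 .
\end{equation}
Then the solution is strong and $u\in\C([0,T],L^3)$. Two such solutions with the same data coincide.
\end{theorem}

Condition \eqref{data} holds for every $\theta_0\in L^1+B^{-1}_{3/2,2}$, so for the data of both \cite{BH} and
\cite{BM}. The case $p=2$ is \cite[Theorem 2.1]{BM} without the smallness assumption.
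Case (ii) shows that Kato's solution is the only mild solution in $\C([0,T],L^3\times L^1)$.
The next result shows that the time exponents in (i) and (ii) cannot be lowered.

\begin{theorem}\label{th:non}
For all $T,\eps>0$ there is a mild solution on $[0,T]$ with $u_0=0$, $\theta_0=0$ and $\theta\not\equiv0$,
such that
\[
u\in\C([0,T],L^3),\qquad\sup_t\|u(t)\|_3\le\eps,\qquad
\theta\in L^1(0,T;L^{3/2})\cap\bigcap_{p<\infty}L^p(0,T;L^1).
\]
\end{theorem}

\begin{remark}
The integrability of $u\theta$ is automatic in case (i). In case (ii) it is part of the definition of a mild
solution, and we do not treat weaker interpretations of the product. We also make no claim of uniqueness for
data, such as large Dirac masses, that violate \eqref{data}.
\end{remark}

\section{Estimates on the velocity and on the temperature}\label{sec:est}

In this section and the next one, all solutions are mild and satisfy $\|u(t)\|_3\le M$.
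Constants $C$ depend only on $M$ and on the exponents. Constants $C_0$ may also depend on the solution and on the
parameters already chosen. For $3/2<q<2$ we set
\[
\frac1r=\frac1q+\frac13,\qquad\beta=\frac32\Bigl(1-\frac1q\Bigr),\qquad
g(t)=\|\theta(t)\|_{q,\infty},\qquad g_0(t)=\|e^{t\Delta}\theta_0\|_{q,\infty}.
\]
The rescaling by $\rho$ multiplies $g$ by $\rho^{2\beta}$. We also set
\[
[u_0]_t=\sup_{s\le t}s^{1/4}\|e^{s\Delta}u_0\|_6,\qquad
[\theta_0]_t=\sup_{s\le t}s^{3/4}\|e^{s\Delta}\theta_0\|_2 .
\]
Note that $[u_0]_t\le C\|u_0\|_3$, and that $[u_0]_t\to0$ as $t\to0$.
Let $\Sigma$ be the closed set made of the initial time and of the times that have no neighbourhood in $[0,T]$ on
which the solution is regular. For $t\notin\Sigma$, let $t-\delta(t)$ be the last point of $\Sigma$ before $t$.

We use five known facts.

\smallskip\noindent
(F1) \emph{Kato's theory} (\cite{Kat}, \cite[Theorem 2.4]{BH}). A strong solution is determined by its data and has
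$u\in\C([0,T],L^3)$. It is regular on $[0,T]$ if $u_0\in L^\infty$ and $\theta_0\in L^2$.
Data in $L^3\times L^1$ generate a local strong solution $(v,\vartheta)$ with $\vartheta\in\C([0,\tau],L^1)$ and
\[
t^{1/2}\bigl(\|v(t)\|_\infty+\|\nabla v(t)\|_3+\|\vartheta(t)\|_{3/2}\bigr)\to0\qquad\text{as }t\to0 .
\]
All this follows from Picard's iteration in the norm appearing in \eqref{strong}, along which the other norms
obey linear estimates.

\smallskip\noindent
(F2) \emph{Maximal regularity}, used as in \cite{Mon,BM}. Let $\|v\|_*$ be the infimum of
$\|v^\sharp\|_{L^\infty_tL^3_x}+T^{1/2}\|v^\flat\|_{L^\infty_{t,x}}$ over the decompositions $v=v^\sharp+v^\flat$.
For $1<m<\infty$ and $3/2<a<\infty$, the operator $B(v,\cdot)$ has norm at most $C_{m,a}\|v\|_*$ on $L^m_tL^a_x$.
Suppose that $\|v\|_*$ is small, depending on $m$ and $a$, and that $z\in L^m_tL^3_x$. By a Neumann series in
$L^m_tL^3_x+L^m_tL^a_x$, if $z-B(v,z)\in L^m_tL^a_x$ then $z\in L^m_tL^a_x$, and if $z=B(v,z)$ then $z=0$.
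For a time independent $u_0\in L^3$, one has $\|u_0\|_*\to0$ as $T\to0$.

\smallskip\noindent
(F3) \emph{Nash's bound} (\cite{Nash}; see \cite[Section 1]{SSSZ}). If the solution is regular on $[s,t]$, then
\[
\|\theta(t)\|_a\le C(t-s)^{-\frac32(\frac1{a_0}-\frac1a)}\|\theta(s)\|_{a_0},\qquad1\le a_0\le a\le\infty,
\]
with $C=1$ if $a=a_0$. This is a bound on the linear propagator and on its adjoint. By interpolation, one can
replace $\|\theta(s)\|_{q}$ by $g(s)$ when $a_0=q<a$.

\smallskip\noindent
(F4) \emph{H\"older continuity} (\cite{FV}, \cite[Theorem 1.1]{SSSZ}, since $L^3\subset BMO^{-1}$).
There is $\alpha=\alpha(M)>0$ with the following property. Let $v$ be smooth and divergence free, with
$\|v(t)\|_3\le M$, and let $\phi$ be a bounded solution of $\partial_t\phi+v\cdot\nabla\phi=\Delta\phi$ on a time
interval of length $1/4$. Then $\|\phi\|_{C^\alpha(\R^3)}\le C\sup|\phi|$ at the final time.

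\smallskip\noindent
(F5) \emph{Liouville theorem} (\cite[Theorem 1.2]{AB}, which rests on \cite{ESS}). A bounded ancient mild solution of
the Navier--Stokes equations that is bounded in $L^3$ vanishes.

\smallskip
The first lemma combines the rescaling argument of \cite{KNSS} with the energy estimate of \cite{SS}.

\begin{lemma}\label{lem:vel}
Let the solution be regular on $(0,t]$, and let $\gamma$ be one of the quantities
\[
t^{-1/2}\int_0^t\|\theta\|_{3/2}\dd s,\qquad t^{\beta-1}\int_0^tg\dd s,\qquad t^{-1/4}\int_0^t\|\theta\|_2\dd s .
\]
If $\gamma\le1$, then $\|u(t)\|_\infty\le Ct^{-1/2}$ and $\|u(t)-e^{t\Delta}u_0\|_3^3\le C(\gamma+[u_0]_t^2)$.
\end{lemma}

\begin{proof}
By scaling, $t=1$. By (F3), $\|\theta(s)\|_2\le C$ for $\frac12\le s\le1$. If the first bound fails, there are
solutions $u_n$ with $S_n=\sup_{1/2\le s\le1}(s-\frac12)^{1/2}\|u_n(s)\|_\infty\to\infty$.
Choose $(s_n,x_n)$ with $(s_n-\frac12)^{1/2}|u_n(s_n,x_n)|\ge S_n/2$, and rescale around this point by
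$\rho=|u_n(s_n,x_n)|^{-1}$. On $(-S_n^2/8,0]$ the new velocities are bounded by $3$, and the new temperatures tend
to zero in $L^\infty_tL^2_x$. By \eqref{mild} the velocities are locally equicontinuous. A subsequence converges to a
bounded ancient mild solution of the Navier--Stokes equations, bounded in $L^3$ and of modulus $1$ at the origin.
This contradicts (F5).

Let $Y=L^{3/2}+L^2$, so that $\int_0^1\|\theta\|_Y\le C\gamma$. Put $v=e^{s\Delta}u_0$ and
$w=u-v=B(u,u)+L\theta$. Then $\|w(s)\|_3\le2M$ and $\|w(s)\|_Y\le Cs^{1/4}+C\int_0^s\|\theta\|_Y$.
Hence $\|w(s)\|_2$ is at most $C$ and tends to zero with $s$. For $s>0$ the energy equality gives
\[
\frac{\rm d}{{\rm d}s}\|w\|_2^2\le\|u\otimes v\|_2^2+C\|\theta\|_Y\|w\|_{L^2\cap L^3}
\le C[u_0]_1^2\,s^{-1/2}+C\|\theta\|_Y .
\]
We integrate, and use $\|w(1)\|_3^3\le\|w(1)\|_\infty\|w(1)\|_2^2\le C\|w(1)\|_2^2$.
\end{proof}

We record three consequences.

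\smallskip\noindent
(V1) A solution that is regular on $(t_1,t_2)$ is regular on $(t_1,t_2]$. Indeed, $\|\theta\|_2$ is nonincreasing
there, so the lemma applies on intervals $[t-\tau,t]$ of fixed length as $t\uparrow t_2$.

\smallskip\noindent
(V2) A solution that is regular on $(0,T]$ and satisfies $t^{3/4}\|\theta(t)\|_2\to0$ is strong. This follows by
interpolation between the two bounds of the lemma.

\smallskip\noindent
(V3) Suppose that $\|u(s)-u_0\|_3\le\eps\le1$ for all $s\in\Sigma$, and that $T$ is small, depending on $u_0$
and $\eps$. Let $t\notin\Sigma$, and compute $\gamma$ on $(t-\delta(t),t)$. If $\gamma\le1$, then
\[
\|u(t)-u_0\|_3^3\le C(\gamma+\eps^2).
\]
Indeed, $[u(s)]_T\le C\eps$ and $\|e^{\tau\Delta}u(s)-u_0\|_3\le2\eps$ for $s\in\Sigma$ and $\tau\le T$.

\begin{lemma}\label{lem:hold}
There is $q_M\in(3/2,2)$ such that, for each $q\le q_M$, the following holds with some $\kappa>0$.
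If the solution is regular on $(0,t]$ and $g(s)\le Ks^{-\beta}$ there, then
\[
t^{3/4}\|\theta(t)\|_2\le\lambda^{-3/4}[\theta_0]_t+CK\lambda^\kappa\qquad\text{for all }0<\lambda\le\tfrac12 .
\]
\end{lemma}

\begin{proof}
By scaling, $t=1$. Let $\phi$ solve $\partial_s\phi+u\cdot\nabla\phi+\Delta\phi=0$ on $[\lambda,1]$, with
$\|\phi(1)\|_2=1$. By (F3) and (F4), $\phi(\lambda)$ has norm at most $1$ in $L^2$ and at most $C$ in $C^\alpha$.
Interpolation between $L^2$ and $L^\infty$ gives
\[
\|\nabla e^{\tau\Delta}\phi(\lambda)\|_{L^{r',1}}\le C\tau^{-\frac12+\frac\alpha2(1-\frac2{r'})} .
\]
Since $\|u\theta(s)\|_{r,\infty}\le CKs^{-\beta}$, we obtain
\[
\int\theta(1)\phi(1)=\int e^{\lambda\Delta}\theta_0\,\phi(\lambda)
+\int_0^\lambda\!\!\int u\theta\cdot\nabla e^{(\lambda-s)\Delta}\phi(\lambda)
\le\lambda^{-3/4}[\theta_0]_1+CK\lambda^\kappa,
\]
with $\kappa=\frac12-\beta+\frac\alpha2(1-\frac2{r'})$. This number tends to $\alpha/2$ as $q\to3/2$.
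\end{proof}

From now on $q\le q_M$. Define
\[
\M f(t)=\sup_{0<\tau\le t}\frac1\tau\int_{t-\tau}^t|f|,\qquad\M_kf=(\M|f|^k)^{1/k},\qquad
\Omega(t,\rho)=\rho^{3/q}\|e^{\rho^2\Delta}\theta(t)\|_\infty .
\]
In the next lemma, (a) is a form of Meyer's estimate \cite{Mey}, and (b) is a refined Sobolev inequality in the spirit
of \cite{GMO}. In (c), the momentum equation is used to bound the temperature.

\begin{lemma}\label{lem:max}
Let $g\in L^1(0,T)$. For all $\eta,\rho>0$ and all vector fields $v$,
\begin{itemize}
\item[\rm(a)] $\|D(v\theta)(t)\|_{q,\infty}\le C\|v\|_*\,\M g(t)$;
\item[\rm(b)] $g(t)\le\eta\M g(t)+C_\eta\bigl(g_0(t)+\sup_\rho\Omega(t,\rho)\bigr)$;
\item[\rm(c)] $\Omega(t,\rho)\le\eta\M g(t)+Cg_0(t)+C_\eta\rho^{-2\beta}$;
\item[\rm(d)] $\Omega(t,\rho)\le C\bigl(\rho^2/\delta(t)\bigr)^{3/(2q)}\M g(t)$ if $t\notin\Sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\omega\ge0$ is nonincreasing, then $\int_0^t\omega(\tau)|f(t-\tau)|\dd\tau\le\|\omega\|_{L^1}\M f(t)$.
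Let $\varphi=DF(t)$ and $A=\M(\|F\|_{r,\infty})(t)$. Taking $\omega=\min(\tau^{-1/2},\rho^2\tau^{-3/2})$ and then
$\omega=(\rho^2+\tau)^{-1-3/(2q)}$, we find
\[
\|\varphi-e^{\rho^2\Delta}\varphi\|_{r,\infty}\le CA\rho,\qquad
A':=\sup_\rho\rho^{3/q}\|e^{\rho^2\Delta}\varphi\|_\infty\le CA .
\]
Given $\lambda>0$, choose $\rho$ with $A'\rho^{-3/q}=\lambda/2$. Then
$|\{|\varphi|>\lambda\}|\le(CA\rho/\lambda)^r=CA^r(A')^{q-r}\lambda^{-q}$, that is,
\[
\|\varphi\|_{q,\infty}\le CA^{r/q}(A')^{1-r/q} .
\]
With $F=v^\sharp\theta$ this gives (a), the term $v^\flat\theta$ being handled with
$\omega=\tau^{-1/2}\one_{(0,T)}$. With $F=u\theta$ we have $A\le C\M g(t)$ and $A'\le\sup_\rho\Omega+Cg_0$,
which gives (b). Estimate (d) follows from (F3), applied from a time $s\in(t-\delta,t-\delta/2)$ at which
$g(s)\le2\M g(t)$.

For (c) we may assume $\rho=1$. Let $0<\tau\le1$. If $t\le\tau$, then \eqref{mild} gives
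$\Omega\le Cg_0(t)+C\tau\M g(t)$. Otherwise, put $\bar\theta=\frac1\tau\int_{t-\tau}^te^\Delta\theta\dd s$.
The temperature equation gives $\|e^\Delta\theta(t)-\bar\theta\|_\infty\le C\tau\M g(t)$. The vorticity equation is
\begin{equation}\label{vort}
{\rm curl}\bigl(\partial_tu-\Delta u+\dv(u\otimes u)\bigr)=(\partial_2\theta,-\partial_1\theta,0).
\end{equation}
Applying $e^\Delta$ and integrating in time, we get $\|\partial_1\bar\theta\|_\infty\le C/\tau$.
The average of $\bar\theta$ over a segment of length $R\ge1$ parallel to $e_1$ is at most $CR^{-1/q}\M g(t)$,
because the corresponding average of the heat kernel has norm $1$ in $L^1$ and at most $C/R$ in $L^\infty$. Therefore
\[
\Omega\le C(\tau+R^{-1/q})\M g(t)+CR/\tau .
\]
It remains to take $\tau$ small and $R$ large.
\end{proof}

\begin{lemma}\label{lem:abs}
Let $1\le k<m<1/\beta$ and $\mathcal S=\M\M_k$. There is $\eta_0>0$ such that, if $0\le f\in L^m(0,T)$ and
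$f\le\eta_0\mathcal Sf+Kt^{-a}$ with $0\le a\le\beta$, then $f\le2Kt^{-a}$ almost everywhere.
\end{lemma}

\begin{proof}
The operator $\mathcal S$ is sublinear and bounded on $L^m$, and $\mathcal S(t^{-a})\le Ct^{-a}$. So for small $\eta_0$
the function $f_1=(f-2Kt^{-a})_+$ satisfies $f_1\le\eta_0\mathcal Sf_1$, and then $\|f_1\|_{L^m}=0$.
\end{proof}

Note that $\M f\le\M_kf\le\mathcal Sf$ almost everywhere. We can now remove an isolated singular time.

\begin{proposition}\label{prop:one}
Let the solution be regular on $(0,T]$, with $g\in L^m(0,T)$ for some $m>1$. If $g_0(t)\le C_0t^{-\beta}$ and
$[\theta_0]_t\to0$ as $t\to0$, then the solution is strong.
\end{proposition}

\begin{proof}
Here $\delta(t)=t$. We estimate $\Omega(t,\rho)$ by Lemma~\ref{lem:max}(d) when $\rho^2/t$ is small, and by
Lemma~\ref{lem:max}(c) otherwise. Then Lemma~\ref{lem:max}(b) gives $g\le\eta\M g+C_0t^{-\beta}$, with $\eta$ as small
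as we wish. We may assume $m<1/\beta$, so Lemma~\ref{lem:abs} yields $g\le C_0t^{-\beta}$.
Letting $t\to0$ and then $\lambda\to0$ in Lemma~\ref{lem:hold}, we get $t^{3/4}\|\theta(t)\|_2\to0$.
We conclude by (V2).
\end{proof}

\section{The proof of the uniqueness and of the regularity}

We prove a local result in each of the cases (i) and (ii), and then deduce Theorem~\ref{th:uni}.
Case (i) needs the following rigidity lemma.

\begin{lemma}\label{lem:rigid}
Given $k>1$ and $K,\eta>0$, there is $\eps>0$ such that the following holds for all $t>0$.
If a solution on $[0,t]$ satisfies
\[
\M_kg(t)\le K,\qquad\|\theta_0\|_{3/2}\le\eps,\qquad\|u(s)\|_{L^3+L^\infty}\le\eps\quad\text{for all }s\in\Sigma,
\]
then $\|e^\Delta\theta(t)\|_\infty\le\eta$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $(u_n,\theta_n)$ with $\eps_n\to0$. After translations, they are defined on
$[-t_n,0]$ and satisfy $|e^\Delta\theta_n(0,0)|>\eta$. We extend them by zero for earlier times. The resulting jump at
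$-t_n$ tends to zero in $\mathscr S'$, and $\int_{-\tau}^0g_n^k\le K^k\tau$ for all $\tau>0$.

Since $k>1$, the equations show that, apart from this jump, the sequence is equicontinuous in time with values in
$\mathscr S'$. So a subsequence converges in $\mathscr S'$, locally uniformly in time, to a pair $(u,\theta)$ with
$\theta(0)\ne0$. By \eqref{mild} and maximal regularity, $\nabla u_n$ is bounded in $L^1_{\rm loc}$. Hence $u_n\to u$
strongly in $L^1_{\rm loc}$, and so locally in $L^m_tL^a_x$ for all $m<\infty$ and $a<3$. As $k>1$ and $q>3/2$, both
products pass to the limit. Thus $(u,\theta)$ is a mild solution on every interval $[-\tau,0]$, with
$\int_{-\tau}^0g^k\le K^k\tau$.

Let $\Sigma_\infty\subset(-\infty,0]$ be the set of times near which the limit is not regular. It has two properties.
First, $u=0$ on $\Sigma_\infty$. Indeed, near a time that stays away from the sets $\Sigma_n$, (F3) and
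Lemma~\ref{lem:vel} bound $\|u_n\|_\infty+\|\theta_n\|_2$ uniformly. So each $s\in\Sigma_\infty$ is a limit, along a
subsequence, of times $s_n\in\Sigma_n$, and $u_n(s_n)\to0$. Second, $\Sigma_\infty$ has no isolated point. At such a
point $s$ we would have $u(s)\in L^\infty$ and $\theta(s)\in L^2\cap L^{q,\infty}$, by (V1) and (F3). Then
Proposition~\ref{prop:one} and (F1) would show that the solution is regular near $s$.

If $\Sigma_\infty$ is empty, (F3) gives $\|\theta(0)\|_2\le CK\tau^{-\frac32(\frac1q-\frac12)}$ for all $\tau$, which
contradicts $\theta(0)\neq0$. So let $s=\max\Sigma_\infty$, and take $s_j\in\Sigma_\infty$ with $s_j\uparrow s$.
Since $u(s_j)=0$, formula \eqref{mild} restarted at $s_j$ gives $\sup_{[s_j,s]}\|u\|_2\to0$, as in the proof of
Lemma~\ref{lem:vel}. We average \eqref{vort} over $[s_j,s]$. The time derivative contributes nothing, because
$u(s_j)=u(s)=0$, and the other terms on the left tend to zero in $\mathscr S'$. By the continuity of $\theta$ in
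$\mathscr S'$ we get $\partial_1\theta(s)=0$. But $e^\Delta\theta(s)\in L^2$ by \eqref{mild}, so $\theta(s)=0$.
Thus $s<0$, and the solution has zero data at time $s$ and is regular on $(s,0]$. It vanishes there by
Proposition~\ref{prop:one} and (F1). This is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:i}
Let $p>1$. There is $\eps=\eps(M,p)>0$ such that, if $\theta\in L^p_tL^{3/2}_x$, $\theta_0\in L^{3/2}$ and
$\|u(s)-u_0\|_3\le\eps$ for all $s\in\Sigma$, then the solution is strong on some interval $[0,\tau]$.
\end{proposition}

\begin{proof}
We may assume $p\le2$ and $T\le1$, and we may reduce $T$ freely. Define $q$ by
$\frac1q=\frac23-\frac\lambda{12}$, where $0<\lambda<p-1$ is so small that $q\le q_M$. Choose $1<k<m$ with
$m\le p/(1+\lambda)$ and $m\beta<1$. Note that $g_0(t)\le C_0t^{1/2-\beta}$.

Let $\eps_1>0$ be small, depending only on $M$ and on the exponents. By (V3) there is $c\in(0,1)$ such that, if $\eps$
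and $T$ are small, then $\|u(t)-u_0\|_3\le\eps_1$ for $t\in\Sigma$, and also for the $t\notin\Sigma$ at which
$\gamma\le c$. We also assume $\|u_0\|_*\le\eps_1$.

\medskip\noindent\emph{Step 1: $g\in L^m$.}
Let $H=\M(\|\theta\|_{3/2})\in L^p$ and $E_0=\{t\notin\Sigma:\delta(t)^{1/2}H(t)>c\}$. The field
$u^\circ=(1-\one_{E_0}(t))u$ satisfies $\|u^\circ\|_*\le2\eps_1$. For $t\in E_0$, Lemma~\ref{lem:vel} on the interval
of length $(c/H(t))^2$ ending at $t$ gives $\|u(t)\|_\infty\le C_0H(t)$. Hence $\|u\otimes u\|_2\le C_0H^{1/2}$ on $E_0$.
By Young's inequality in time,
\[
u-B(u^\circ,u)=e^{t\Delta}u_0+L\theta+B(u-u^\circ,u)\in L^p_tL^4_x ,
\]
and (F2) gives $u\in L^p_tL^4_x$. Therefore $\|u\theta\|_r\le M^{1-\lambda}\|u\|_4^\lambda\|\theta\|_{3/2}$ belongs
to $L^m$. By maximal regularity, $D(u\theta)\in L^m_tL^q_x$, so $g\in L^m$.

\medskip\noindent\emph{Step 2: $g\le C_0t^{1/2-\beta}$.}
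Let $G=\M_kg$ and $E=\{t\notin\Sigma:\delta(t)^\beta G(t)>c\}$. As before, $\|(1-\one_E)u\|_*\le2\eps_1$.
Fix $\eta>0$ and $t\in E$. We estimate $\Omega(t,\rho)$ according to the size of $\rho^{2\beta}G(t)$.

Since $\delta^\beta G>c$, Lemma~\ref{lem:max}(d) provides $K_1>0$ such that $\Omega\le\eta G$ when
$\rho^{2\beta}G\le K_1$. Lemma~\ref{lem:max}(c) provides $K_2$ such that $\Omega\le2\eta G+Cg_0$ when
$\rho^{2\beta}G\ge K_2$. Both constants are independent of $t$ and of the solution.
If $K_1\le\rho^{2\beta}G\le K_2$, we rescale by $\rho$ and apply Lemma~\ref{lem:rigid} with the constants $K_2$ and
$\eta K_1$. As $\rho\to0$, the rescaled data tend to zero in $(L^3+L^\infty)\times L^{3/2}$. So the lemma applies if
$\eps$ is small and $\rho\le\rho_0$, where $\rho_0$ depends on the data. It gives
$\Omega\le\eta K_1\rho^{-2\beta}\le\eta G$. For $\rho>\rho_0$, Lemma~\ref{lem:max}(c) gives
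$\Omega\le\eta G+Cg_0+C_0$.

In all cases $\Omega\le2\eta G+C_0t^{1/2-\beta}$. If $\eta$ is small enough, Lemma~\ref{lem:max}(b) yields
\[
g\le\eps_1G+C_0t^{1/2-\beta}\qquad\text{on }E .
\]
We split $u\theta=(1-\one_E)u\,\theta+u\,\one_E\theta$ and apply Lemma~\ref{lem:max}(a), whose proof holds for any
scalar function, to each term. Almost everywhere on $(0,T)$,
\[
g\le g_0+C\eps_1\M g+C\M(\one_Eg)\le C\eps_1\mathcal Sg+C_0t^{1/2-\beta} .
\]
Since $\eps_1$ is small, Lemma~\ref{lem:abs} proves the claim.

\medskip\noindent\emph{Step 3.}
Now $\delta^\beta G\le C_0t^{1/2}$, so $E$ does not meet some interval $(0,\tau]$, and $\|u\|_*\le2\eps_1$ there.
By Step 1, $u(s)\in L^4$ for almost every $s\in(0,\tau)$. Restart \eqref{mild} at such a time. As $g$ is bounded on
$[s,\tau]$, we have $u-B(u,u)\in L^\infty_tL^4_x$. By (F2), $u\in L^{20}_tL^4_x$. This is a subcritical space, and the
usual bootstrap in \eqref{mild} shows that $u$ is locally bounded on $(s,\tau]$ in $L^\infty$, and then $\theta$ in
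$L^2$. So the solution is regular on $(0,\tau]$, and it is strong by Proposition~\ref{prop:one}.
\end{proof}

We turn to case (ii). If $\|\theta(t)\|_1\le A$ for almost every $t$, then for every $t$ the distribution $\theta(t)$ is
a measure of total variation $\|\theta(t)\|_1\le A$, and it depends weak-$*$ continuously on $t$. For a measure $\mu$, put
\[
c_\rho(\mu)=\sup_x\int e^{-|x-y|/\rho}\dd|\mu|(y).
\]
This norm is bounded by $\|\mu\|_1$ and does not increase under the heat flow. If $\mu\in L^1$, it tends to zero
with $\rho$.

\begin{proposition}\label{prop:ii}
Let $A>0$. There is $\eps=\eps(M,A)>0$ such that, if $\|\theta\|_{L^\infty_tL^1_x}\le A$, $\theta_0\in L^1$ and, for
some $\rho>0$,
\[
\|u(s)-u_0\|_3+c_\rho(\theta(s))\le\eps\qquad\text{for all }s\in\Sigma,
\]
then the solution is strong on some interval $[0,\tau]$.
\end{proposition}

\begin{proof}
By scaling, $\rho=2$. We take $T\le1$ small.

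\medskip\noindent\emph{Step 1: smallness at all times.}
Let $t\notin\Sigma$ and $s_0=t-\delta(t)$. For $s\le1$ we have
$\|e^{s\Delta}\theta(s_0)\|_\infty\le C\eps s^{-3/2}$, so $[\theta(s_0)]_1\le C(A\eps)^{1/2}$. By (F3),
$g(s_0+s)\le CAs^{-\beta}$ for $s\le\delta(t)$. Thus Lemma~\ref{lem:hold} gives
\[
s^{3/4}\|\theta(s_0+s)\|_2\le\eps'\qquad(0<s\le\delta(t)),
\]
where $\eps'=\eps'(\eps,M,A)$ tends to zero with $\eps$. Hence
$\|u\theta(s_0+s)\|_1\le MA^{1/3}(\eps')^{2/3}s^{-1/2}$, and \eqref{mild} gives
$c_2(\theta(t))\le\eps+CA^{1/3}(\eps')^{2/3}$. Together with (V3), this shows that for any given $\eps_1>0$ we can
choose $\eps$ and $T$ so that
\[
\|u\|_*\le\eps_1,\qquad c_2(\theta(t))\le\eps_1\quad\text{for all }t\in[0,T].
\]

\medskip\noindent\emph{Step 2: energy equalities.}
Let $(v,\vartheta)$ be the strong solution given by (F1), and put $w=u-v$ and $\zeta=\theta-\vartheta$. For small $T$ we
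have $\|\zeta\|_1\le3A$ and $c_2(\zeta)\le3\eps_1$. Moreover $\zeta=DF$, where
\[
F=u\theta-v\vartheta=w\zeta+v\zeta+w\vartheta\in L^1(0,T;L^1+L^2).
\]
Let $\Phi=\nabla(1-\Delta)^{-2}\zeta$. The kernel of $(1-\Delta)^{-2}$ is $e^{-|x|}/(8\pi)$. So $\Phi$ is bounded in
$L^2\cap L^\infty$, it is uniformly continuous in $x$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{Phi}
\|\Phi\|_\infty\le c_2(\zeta)\le\|\zeta\|_1,\qquad
|\nabla\Phi(x)|^2\le Cc_2(\zeta)\int\frac{|\zeta(y)|}{|x-y|^2}\dd y .
\end{equation}
We write the $H^{-2}$ energy equality for $e^{\tau\Delta}\zeta$ and let $\tau\to0$. By dominated convergence,
$\zeta\in L^2_tH^{-1}_x$ and
\begin{equation}\label{en1}
\tfrac12\|\zeta(t)\|_{H^{-2}}^2+\int_0^t\|\zeta\|_{H^{-1}}^2
=\int_0^t\|\zeta\|_{H^{-2}}^2+\int_0^t\!\!\int F\cdot\Phi .
\end{equation}
Next, $w=B(u,w)+B(w,v)+L\zeta$, and $\|w\otimes v\|_2\le C_0t^{-1/4}$. Since $u\in L^\infty_tL^3_x$ is divergence free,
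Lions' theorem gives a solution $\tilde w\in\C([0,T],L^2)\cap L^2_tH^1_x$, with zero data and with the energy equality, of
\[
\partial_t\tilde w-\Delta\tilde w+\P(u\cdot\nabla\tilde w)=\P\bigl(\zeta e_3-\dv(w\otimes v)\bigr).
\]
The difference $w-\tilde w\in L^2_tL^3_x$ is a fixed point of $B(u,\cdot)$, so $w=\tilde w$ by (F2). Set
\[
\mathcal E=\|w\|_2^2+\|\zeta\|_{H^{-2}}^2,\qquad\mathcal N=\|w\|_{H^1}^2+\|\zeta\|_{H^{-1}}^2 .
\]
Then $\mathcal E$ is absolutely continuous and $\mathcal E(0)=0$. Adding the energy equality for $w$ to \eqref{en1}, we get
\begin{gather*}
\tfrac12\mathcal E'+\mathcal N=\mathcal E+\langle\zeta,w_3\rangle+\int\zeta\,w\cdot\Phi+\mathcal R,\\
\mathcal R=\int(w\otimes v):\nabla w+\int\zeta\,v\cdot\Phi+\int\vartheta\,w\cdot\Phi .
\end{gather*}

\medskip\noindent\emph{Step 3: $\mathcal E=0$.}
If $f\in H^1$ and $\zeta f\in L^1$, then $\int\zeta f$ equals the duality bracket $\langle\zeta,f\rangle$. This is a
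result of Brezis and Browder \cite{BB}, proved by truncating and mollifying $f$. By \eqref{Phi} and Hardy's inequality,
$\|w\cdot\Phi\|_{H^1}\le C(A\eps_1)^{1/2}\|w\|_{H^1}$. So for small $\eps_1$,
\[
\langle\zeta,w_3\rangle+\int\zeta\,w\cdot\Phi\le\tfrac34\mathcal N .
\]
We estimate $\mathcal R$ in two ways. Let $h=\|v\|_\infty+\|\nabla v\|_3+\|\vartheta\|_{3/2}$, which is $o(t^{-1/2})$.
After an integration by parts in the first term,
\[
|\mathcal R|\le\|w\|_3^2\|\nabla v\|_3+\|\zeta\|_1^2\|v\|_\infty+\|\vartheta\|_{3/2}\|w\|_3\|\zeta\|_1\le C_0h .
\]
Thus $\mathcal E'\le2\mathcal E+C_0t^{-1/2}$, and $\mathcal E\le C_0t^{1/2}$. On the other hand,
$\|\Phi\|_{H^1}\le\|\zeta\|_{H^{-2}}$ and $\|v\cdot\Phi\|_{H^1}\le Ch\|\Phi\|_{H^1}$, so
\[
|\mathcal R|\le\|v\|_\infty\|w\|_2\|\nabla w\|_2+Ch\|\zeta\|_{H^{-1}}\|\zeta\|_{H^{-2}}
+\|\vartheta\|_{3/2}\|w\|_6\|\Phi\|_6\le Ch\,\mathcal E^{1/2}\mathcal N^{1/2}.
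\]
Thus $\mathcal E'\le(2+Ch^2)\mathcal E\le\mathcal E/(4t)$ for small $t$. The function $t^{-1/4}\mathcal E$ is then
nonincreasing and tends to zero with $t$, so it vanishes. Hence $(u,\theta)=(v,\vartheta)$ near $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uni}]
Suppose that $\Sigma$ meets $(0,T)$, and let $\eta>0$. A bounded lower semicontinuous function $f$ oscillates by at most
$\eta$ on the nonempty relatively open set $\{f>\sup f-\eta\}$. We apply this to $\|u(t)\|_3$ on $\Sigma\cap(0,T)$ and
then, in case (ii), to $\|\theta(t)\|_1$. We obtain an open interval $I\subset(0,T)$ meeting $\Sigma$ such that these
functions oscillate by at most $\eta$ on $\Sigma\cap I$.

Let $X=L^{3/2}$ in case (i) and $X=L^1$ in case (ii). If $\Sigma\cap I$ contains an interval, choose $t_0$ in its
interior with $\theta(t_0)\in X$. If not, choose $t_0\in\Sigma\cap I$ such that the solution is regular on some interval
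$(s,t_0)$. In this second situation it is regular on $(s,t_0]$ by (V1), and $\theta(t_0)\in X$ by (F3).

Let $t\to t_0$ within $\Sigma$. Then $u(t)\rightharpoonup u(t_0)$ in $L^3$ and $\|u(t)\|_3\le\|u(t_0)\|_3+\eta$.
Clarkson's inequality gives
\[
\limsup\|u(t)-u(t_0)\|_3^3\le12(M+\eta)^2\eta .
\]
In case (ii), choose $\rho$ with $c_\rho(\theta(t_0))\le\eta$, and $\psi\in\C_c(\R^3)$ with $|\psi|\le1$ and
$\int\psi\,\theta(t_0)\ge\|\theta(t_0)\|_1-\eta$. With $\omega_x=e^{-|x-\cdot|/\rho}$ we have
\[
\int\omega_x\dd|\theta(t)|\le\|\theta(t)\|_1-\int(1-\omega_x)\psi\dd\theta(t).
\]
The functions $(1-\omega_x)\psi$ form a relatively compact subset of $\C_0(\R^3)$, so the last integral converges
uniformly in $x$. Hence $\limsup c_\rho(\theta(t))\le3\eta$.

If $\eta$ was chosen small enough, Proposition~\ref{prop:i} or~\ref{prop:ii} applies from time $t_0$, and the solution is
strong on some $[t_0,t_0+\tau]$. This is impossible if $t_0$ is interior to $\Sigma$. In the second situation, (F1) shows
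that the solution is regular on $(s,t_0+\tau]$, which contradicts $t_0\in\Sigma$. So the solution is regular on $(0,T)$,
and on $(0,T]$ by (V1).

It remains to look at $t=0$. In case (i), (F3) gives $\|\theta(t)\|_{3/2}=o(t^{-1/p})$. If $p\ge2$, it follows that
$t^{3/4}\|\theta(t)\|_2\to0$, and (V2) applies. In general, (F3) gives $g\le C_0t^{1/2-\beta-1/p}$ in case (i) and
$g\le C_0t^{-\beta}$ in case (ii). So $g\in L^m$ for some $m>1$ if $q$ is close to $3/2$. Under \eqref{data},
Proposition~\ref{prop:one} shows that the solution is strong. The remaining assertions follow from (F1).
\end{proof}

\section{Non-uniqueness}

This section is independent of the previous two, and its notation is new. Constants $c$ and $C$ are absolute.
By scaling we take $T=1$. We write $z=(t,x)$, $|z|=|t|^{1/2}+|x|$ and $\jx=1+|x|$. The kernels of $B$ and $D$ are bounded
by $C|z|^{-4}$, and that of $L$ by $C|z|^{-3}$. With $d=\ell+|z|$, one has on $\R^{1+3}$
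\begin{equation}\label{conv}
|z|^{-4}*d^{-6}\le C\ell^{-1}d^{-4},\qquad|z|^{-4}*d^{-4}\le Cd^{-3},\qquad|z|^{-3}*d^{-4}\le Cd^{-2}.
\end{equation}
A \emph{box} of size $h$ is a translate of $[0,h^2)\times[-\frac h2,\frac h2]^3$. A \emph{relaxed solution} is a triple
$(u,\theta,\sigma)$ on $(0,1)\times\R^3$ such that $\jx^2u$ and $\jx^4\theta$ are bounded,
\begin{equation}\label{relax}
u=B(u,u)+L\theta,\qquad\theta=D(u\theta+\sigma e_3),
\end{equation}
and $\sigma$ is a positive multiple of the indicator function of a finite union of boxes of the same size, whose time
intervals are disjoint and contained in $[0,1)$. Its velocity belongs to $\C([0,1],L^3)$.
We denote by $\|\sigma\|$ the integral of $\sigma$.

\begin{lemma}\label{lem:block}
Let $\chi$ be the indicator function of $[0,1)\times[-\frac12,\frac12]^3$. For small $a>0$, the system \eqref{relax} with
$\sigma=a\chi$ has a solution $(V,\Theta)$ on $(0,\infty)\times\R^3$ such that
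\[
|V|\le Ca(1+|z|)^{-2},\qquad|\Theta|\le Ca(1+|z|)^{-4},\qquad\iint V\Theta=J(a)e_3,\quad J(a)\ge ca^2 .
\]
\end{lemma}

\begin{proof}
Substitute the second equation of \eqref{relax} into the first one. By \eqref{conv}, the contraction principle applies in
the weighted spaces of the statement. In these spaces it gives $(V,\Theta)=a(V^1,\Theta^1)+O(a^2)$, where
$\Theta^1=D(\chi e_3)$ and $V^1=L\Theta^1\not\equiv0$. The solution is symmetric under the reflections $x_1\mapsto-x_1$ and
$x_2\mapsto-x_2$, so the horizontal components of $\iint V\Theta$ vanish. Since $\|V^1(t)\|_2\to0$ as $t\to\infty$, the
energy equality for the Stokes system gives $\iint V^1_3\Theta^1=\iint|\nabla V^1|^2>0$.
\end{proof}

Such a block turns a source of mass $a$ into a total flux $a+J(a)$. So a given source can be replaced by a weaker one.

\begin{proposition}\label{prop:step}
There is $a_0>0$ such that, for every relaxed solution $(u,\theta,\sigma)$ and every $0<a\le a_0$, there are relaxed
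solutions $(u_n,\theta_n,\sigma_n)$ with $\|\sigma_n\|\le\|\sigma\|/(1+ca)$ and
\begin{gather*}
u_n\to u\ \text{ in }L^\infty_tL^2_x,\qquad\theta_n\to\theta\ \text{ in }L^p_tL^1_x\ \text{ for all }p<\infty,\\
\limsup_n\|u_n-u\|_{L^\infty_tL^3_x}\le Ca,\qquad\limsup_n\|\theta_n-\theta\|_{L^1_tL^{3/2}_x}\le C\|\sigma\| .
\end{gather*}
\end{proposition}

\begin{proof}
Constants $C_0$ may depend on $(u,\theta,\sigma)$ and $a$, but not on the large integer $n$.

\medskip\noindent\emph{Step 1: the blocks.}
Let $h$ be the size of the boxes of $\sigma$. In each box, divide the time interval into $2^n$ intervals of length
$\tau_n=h^22^{-n}$, and the cube into $n^6$ cubes of side $hn^{-2}$. Let $N$ be the total number of cells obtained in this
way, and define $\ell$ and $m$ by
\[
N\ell\,(a+J(a))=\|\sigma\|,\qquad m=a\ell .
\]
Thus $\ell$ and $m$ are comparable to $2^{-n}n^{-6}$. To each small time interval, with left endpoint $s$, we attach a
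\emph{group} of $n^6$ points $z_j=(t_j,x_j)$. The $x_j$ are the centres of the small cubes, and the $t_j$ are the times
$s+i\ell^2$, $0\le i<n^6$, in any order. For large $n$ we have $n^6\ell^2\le\tau_n/4$.

Let $(V_j,\Theta_j)$ be the solution of Lemma~\ref{lem:block}, rescaled to size $\ell$, translated to $z_j$ and extended by
zero for $t<t_j$. Let $\sigma_n$ be the sum of the corresponding sources. It has the required form, and
$\|\sigma_n\|=Nm\le\|\sigma\|/(1+ca)$. Put
\[
d_j=\ell+|z-z_j|,\quad P_j=md_j^{-2},\quad Q_j=md_j^{-4},\quad P=\sum_jP_j,\quad Q=\sum_jQ_j,\quad P_*=\max_jP_j .
\]
Then $|V_j|\le CP_j$ and $|\Theta_j|\le CQ_j$. As $d_j\le C_0\jx$ and $Nm$ does not depend on $n$,
\begin{equation}\label{low}
\jx^{-2}\le C_0P,\qquad\jx^{-4}\le C_0Q,\qquad P\le C_0\jx^2Q .
\end{equation}

\medskip\noindent\emph{Step 2: the majorants.} We claim that
\begin{gather}
P-P_*\le C_0\jx^{-2},\qquad\|P_*\|_{L^\infty_tL^3_x}\le Ca,\label{P}\\
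Q\le Q^\sharp+C_0\jx^{-4}\quad\text{with}\quad\limsup_n\|Q^\sharp\|_{L^1_tL^{3/2}_x}\le C\|\sigma\|,\label{Q}\\
\sup_n\|Q\|_{L^p_tL^1_x}<\infty\qquad\text{for all }p<\infty .\label{Q1}
\end{gather}
Since the times $t_j$ are $\ell^2$-separated,
$\|P_*(t)\|_3^3\le Cm^3\sum_j(\ell^2+|t-t_j|)^{-3/2}\le Ca^3$.
Outside a fixed ball we have $P\le C_0\jx^{-2}$ and $Q\le C_0\jx^{-4}$, so for the pointwise bounds we take $x$ in that ball.

Let $\Gamma(t)$ be the group whose starting time is closest to $t$. Apart from the point nearest to $x$ in space, its
points contribute at most $C_0n^{14}m\to0$ to $P+Q$. In any other group, with starting time $s$, we have
$|t-t_j|\ge|t-s|/2\ge\tau_n/4$. Fix a box of $\sigma$ and one of its centres $y$, and sum over these other groups.
Comparing with an integral in $s$, we bound the contributions to $P$ and to $Q$ by
\[
C_0n^{-6}\log\Bigl(1+\frac1{\tau_n+|x-y|^2}\Bigr)\qquad\text{and}\qquad\frac{C_0n^{-6}}{\tau_n+|x-y|^2}.
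\]
Both are at most $C_0n^{-6}|x-y|^{-2}$, whose sum over all the centres except the nearest one is at most $C_0$.
The nearest centre contributes at most $C_0n^{-5}$ to $P$, which proves \eqref{P}. To $Q$ it contributes a function whose
$L^{3/2}$ norm on the ball is at most $C_0n^{-6}(n^6\cdot n)^{2/3}\to0$.

For \eqref{Q} it remains to estimate $\max_{j\in\Gamma(t)}Q_j$. If $\Gamma(t)$ starts at $s$, its $L^{3/2}$ norm is at most
\[
Cm\Bigl(\sum_{j\in\Gamma(t)}(\ell^2+|t-t_j|)^{-3/2}\Bigr)^{2/3}.
\]
This is always bounded by $Cm\ell^{-2}$, and it is bounded by $Cmn^4/|t-s|$ when $|t-s|\ge2n^6\ell^2$. So each group
contributes at most $Cm(n^6+n^4\log\frac1\ell)\le Cmn^6$ to the time integral, for large $n$. There are $N/n^6$ groups and
$Nm\le\|\sigma\|$, which gives \eqref{Q}.

Finally, $\|Q_j(t)\|_1\le Cm(\ell^2+|t-t_j|)^{-1/2}$. The sum of these norms over $j\notin\Gamma(t)$ is at most
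$Cn^6m/\tau_n\le C_0$. For $p>2$, H\"older's inequality bounds the $p$-th power of the $L^p_t$ norm of the sum over
$\Gamma(t)$ by $C_pn^{6p}Nm^p\ell^{2-p}$. This tends to zero, since $m\le\ell$ and $N\ell\le C_0$. So \eqref{Q1} holds.

The index with the smallest $d_j$ maximizes both $P_j$ and $Q_j$, and $P_iQ_j\le Q_iP_j$ whenever $d_i\le d_j$. Hence
\eqref{P} implies
\begin{equation}\label{cross}
\sum_{i\ne j}P_iP_j\le C_0\jx^{-2}P,\qquad\sum_{i\ne j}P_iQ_j\le C_0\jx^{-2}Q .
\end{equation}

\medskip\noindent\emph{Step 3: an approximate solution.} Set
\[
\bar u=u+\sum_jV_j-LD(\sigma e_3),\qquad\bar\theta=\theta+\sum_j\Theta_j-D(\sigma e_3),\qquad
\mu_n=\sigma_ne_3+\sum_jV_j\Theta_j .
\]
Then $|\bar u|\le CP+C_0\jx^{-2}$ and $|\bar\theta|\le CQ+C_0\jx^{-4}$. Moreover
\[
\bar\theta-\theta=D(\mu_n-\sigma e_3),\qquad\bar u-u=LD(\mu_n-\sigma e_3)+\sum_jB(V_j,V_j).
\]
Each block contributes to $\mu_n$ a rescaled copy of a fixed integrable field, which concentrates at $z_j$ and has integral
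$\|\sigma\|e_3/N$. The points $z_j$ equidistribute in the support of $\sigma$. By convergence of Riemann sums,
$K*\mu_n\to K*(\sigma e_3)$ in any translation invariant Banach space in which the translates of the kernel $K$ vary
continuously. We apply this to the kernels of $D$ and $LD$, cut off smoothly beyond $t=1$. For the first one the space is
$L^1_{t,x}$. For the second one it is $L^\infty_tL^{4/3}_x$, since its $L^{4/3}$ norm at time $t$ is $Ct^{1/8}$.
Also, $\sum_j\|B(V_j,V_j)(t)\|_{4/3}\le CNm^2\ell^{-3/4}\to0$ by \eqref{conv}. Therefore
\begin{equation}\label{app}
\bar\theta\to\theta\ \text{ in }L^1_{t,x},\qquad\bar u\to u\ \text{ in }L^\infty_tL^{4/3}_x .
\end{equation}
Consider the errors
\[
E_1=\bar u\otimes\bar u-u\otimes u-\sum_jV_j\otimes V_j,\qquad E_2=\bar u\bar\theta-u\theta-\sum_jV_j\Theta_j .
\]
By \eqref{low} and \eqref{cross}, $|E_1|\le C_0\jx^{-2}P$ and $|E_2|\le C_0\jx^{-2}Q$. Both errors tend to zero locally in
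measure. This follows from \eqref{app}, from $\sum P_j^2\le P_*P$ and $\sum P_jQ_j\le P_*Q$, and from
$|\{P_*>\eta\}|\le CN(m/\eta)^{5/2}\to0$. By Minkowski's inequality, $P$ and $Q$ are bounded in $L^{6/5}$ on bounded sets.
Hence $E_1$ and $E_2$ tend to zero in $L^1$ on bounded sets.

\medskip\noindent\emph{Step 4: the correction.}
Let $\mathcal If(z)=\int_{0<t'<t}|z-z'|^{-4}f(z')\dd z'$. Distinguishing whether $d_j(z')\ge d_j(z)/2$ or not, one finds
\[
|z-z'|^{-4}d_j(z')^{-k}\le Cd_j(z)^{-k}\bigl(|z-z'|^{-4}+d_j(z')^{-4}\bigr),\qquad k=2,4 .
\]
The integral in $x'$ of the last bracket is at most $C|t-t'|^{-1/2}+C|t'-t_j|^{-1/2}$. So for $W=P$ or $W=Q$, and all
$\lambda\ge1$,
\begin{equation}\label{exp}
\mathcal I(e^{\lambda t}W)\le C\lambda^{-1/2}e^{\lambda t}W .
\end{equation}
From \eqref{conv} we also get
\begin{equation}\label{diag}
\mathcal I\Bigl(\sum P_j^2\Bigr)\le CaP,\qquad\mathcal I\Bigl(\sum P_jQ_j\Bigr)\le CaQ,\qquad
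|Lf|\le C_1P\ \text{ if }|f|\le Q,
\end{equation}
with an absolute constant $C_1$.

We claim that $\mathcal I|E_1|\le o(1)P$ and $\mathcal I|E_2|\le o(1)Q$, uniformly, as $n\to\infty$. Let $R>1$.
By \eqref{exp} with $\lambda=1$ and with $\lambda=R^2$, the regions $|x'|>R$ and $t-t'<R^{-2}$ contribute at most
$C_0R^{-1}W$. In the remaining region $|z-z'|^{-4}\le C_R\jx^{-4}\le C_RC_0W$, and the errors tend to zero in $L^1$ there.
The claim follows.

The pair $(u_n,\theta_n)=(\bar u+w,\bar\theta+\zeta)$ solves \eqref{relax} with source $\sigma_n$ if
\begin{align*}
w&=B(\bar u,w)+B(w,\bar u)+L\zeta+B(w,w)-\int_0^te^{(t-s)\Delta}\P\dv E_1\dd s,\\
\zeta&=D(\bar u\zeta+w\bar\theta)+D(w\zeta)+DE_2 .
\end{align*}
We solve this system in the norm
\[
\max\Bigl(\sup\frac{|w|}{4C_1e^{\lambda t}P},\ \sup\frac{|\zeta|}{e^{\lambda t}Q}\Bigr).
\]
By \eqref{low} and \eqref{cross},
\[
|\bar u|P\le C\sum P_j^2+C_0P,\qquad|\bar u|Q+P|\bar\theta|\le C\sum P_jQ_j+C_0Q,
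\]
and $P^2$ and $PQ$ satisfy the same bounds. By \eqref{exp} and \eqref{diag}, the linear part has norm at most
$\frac14+Ca+C_0\lambda^{-1/2}$. This is at most $\frac12$ if $a_0$ is a small absolute constant and $\lambda$ is large,
independently of $n$. The bilinear part has norm at most $C_0e^\lambda$, and the source terms tend to zero.
For large $n$, the contraction principle gives a solution with $|w|\le o(1)P$ and $|\zeta|\le o(1)Q$.
In particular $(u_n,\theta_n,\sigma_n)$ is a relaxed solution.

\medskip\noindent\emph{Step 5: conclusion.}
By \eqref{P}, $P$ is bounded in $L^\infty_t(L^2\cap L^3)$. With \eqref{app} and interpolation, this gives $u_n\to u$ in
$L^\infty_tL^2_x$. Likewise \eqref{Q1} and \eqref{app} give $\theta_n\to\theta$ in $L^1_{t,x}$, and then in every
$L^p_tL^1_x$ with $p<\infty$. Finally,
\[
|u_n-u|\le CP_*+\min(|u_n-u|,C_0),\qquad|\theta_n-\theta|\le CQ^\sharp+\min(|\theta_n-\theta|,C_0).
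\]
The two minima tend to zero in $L^\infty_tL^3_x$ and in $L^1_tL^{3/2}_x$ respectively. So \eqref{P} and \eqref{Q} give the
last two assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}]
Let $a\le a_0$ be small. We start from the relaxed solution $(u^1,\theta^1,\sigma^1)=(V,\Theta,a\chi)$, for which
$\theta^1\not\equiv0$. Given $(u^k,\theta^k,\sigma^k)$, we apply Proposition~\ref{prop:step} with $a_k=ak^{-1/2}$, and we
take for $(u^{k+1},\theta^{k+1},\sigma^{k+1})$ a term of the sequence with large index. Then
\[
\|\sigma^k\|\le a\prod_{i<k}(1+ca_i)^{-1}
\]
decays like $e^{-c'\sqrt k}$ for some $c'>0$, so it is summable. We can require that
\[
\|\theta^{k+1}-\theta^k\|_{L^1_tL^{3/2}_x}\le C\|\sigma^k\|,\qquad
\|\theta^{k+1}-\theta^k\|_{L^k_tL^1_x}\le2^{-k-1}\|\theta^1\|_{L^1_{t,x}} .
\]
The numbers $a_k$ are not summable, but their cubes are. For vector fields $f$ and $f'$,
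\[
\|f+f'\|_3^3\le\|f\|_3^3+\|f'\|_3^3+3\|f\|_4^2\|f'\|_2+3\|f\|_\infty\|f'\|_2^2 .
\]
Take $f=u^k-u^i$ with $i\le k$, and $f'=u^{k+1}-u^k$, which is as small as we wish in $L^\infty_tL^2_x$.
We can thus also require that
\[
\|u^{k+1}-u^i\|_{L^\infty_tL^3_x}^3\le\|u^k-u^i\|_{L^\infty_tL^3_x}^3+Ca_k^3\qquad\text{for all }i\le k .
\]
It follows that $u^k$ converges in $\C([0,1],L^3)$ to a field $u$ of norm at most $Ca$. The sequence $\theta^k$ converges in
$L^1_tL^{3/2}_x$, and in $L^p_tL^1_x$ for all $p<\infty$, to a function $\theta$ with
$\|\theta\|_{L^1_{t,x}}\ge\frac12\|\theta^1\|_{L^1_{t,x}}>0$. In particular $u^k\theta^k\to u\theta$ and $\sigma^k\to0$ in
$L^1_{t,x}$. Passing to the limit in \eqref{relax}, we see that $(u,\theta)$ is a mild solution of \eqref{B} with zero data.
It remains to choose $a$ with $Ca\le\eps$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AB} D. Albritton and T. Barker, \emph{On local Type I singularities of the Navier--Stokes equations and Liouville theorems}, J. Math. Fluid Mech. 21 (2019); arXiv:1811.00502.

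\bibitem{BP} T. Barker and H. Popkin, \emph{Quantitative estimates for the forced Navier--Stokes equations and applications}, arXiv:2602.09951.

\bibitem{BH} L. Brandolese and J. He, \emph{Uniqueness theorems for the Boussinesq system}, Tohoku Math. J. 72 (2020); arXiv:1810.13154.

\bibitem{BM} L. Brandolese and S. Monniaux, \emph{Well-posedness for the Boussinesq system in critical spaces via maximal regularity}, arXiv:2012.02450.

\bibitem{BB} H. Brezis and F. Browder, \emph{A property of Sobolev spaces}, Comm. Partial Differential Equations 4 (1979).

\bibitem{CY} Z. Chen and Z. Yin, \emph{Sharp non-uniqueness for the Boussinesq equation with fractional dissipation}, arXiv:2511.22023.

\bibitem{CP} M. Coiculescu and S. Palasek, \emph{Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data}, arXiv preprint (2025).

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v Sver\'ak, \emph{$L_{3,\infty}$-solutions of Navier--Stokes equations and backward uniqueness}, Russian Math. Surveys 58 (2003).

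\bibitem{FJ} P. G. Fern\'andez-Dalgo and O. Jarr\'{\i}n, \emph{Mild solutions to the 3D-Boussinesq system with weakened initial temperature}, arXiv:2404.13243.

\bibitem{FV} S. Friedlander and V. Vicol, \emph{Global well-posedness for an advection-diffusion equation arising in magneto-geostrophic dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).

\bibitem{FLT} G. Furioli, P. G. Lemari\'e-Rieusset and E. Terraneo, \emph{Unicit\'e dans $L^3(\R^3)$ et d'autres espaces fonctionnels limites pour Navier--Stokes}, Rev. Mat. Iberoamericana 16 (2000).

\bibitem{Gau} A. Gaudin, \emph{The Boussinesq system in 3-dimensional bounded rough domains: well-posedness in critical spaces and long-time behavior}, arXiv:2603.02991.

\bibitem{GMO} P. G\'erard, Y. Meyer and F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique, 1996--1997.

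\bibitem{Kat} T. Kato, \emph{Strong $L^p$-solutions of the Navier--Stokes equation in $\R^m$, with applications to weak solutions}, Math. Z. 187 (1984).

\bibitem{KNSS} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. 203 (2009).

\bibitem{LM} P.-L. Lions and N. Masmoudi, \emph{Uniqueness of mild solutions of the Navier--Stokes system in $L^N$}, Comm. Partial Differential Equations 26 (2001).

\bibitem{Mey} Y. Meyer, \emph{Wavelets, paraproducts, and Navier--Stokes equations}, Current Developments in Mathematics 1996, International Press.

\bibitem{MS} S. Modena and L. Sz\'ekelyhidi, \emph{Non-uniqueness for the transport equation with Sobolev vector fields}, Ann. PDE 4 (2018).

\bibitem{Mon} S. Monniaux, \emph{Uniqueness of mild solutions of the Navier--Stokes equation and maximal $L^p$-regularity}, C. R. Acad. Sci. Paris S\'er. I Math. 328 (1999).

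\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\bibitem{SSSZ} G. Seregin, L. Silvestre, V. \v Sver\'ak and A. Zlato\v s, \emph{On divergence-free drifts}, J. Differential Equations 252 (2012); arXiv:1010.6025.

\bibitem{SS} G. Seregin and V. \v Sver\'ak, \emph{On global weak solutions to the Cauchy problem for the Navier--Stokes equations with large $L_3$-initial data}, Nonlinear Anal. 154 (2017).

\end{thebibliography}

\end{document}
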